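\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
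\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The Hasse Principle for Conic Bundles over Field Extensions without Schinzel's Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\PP^1_k$ be a conic bundle over a number field whose singular fibers lie over closed points of degree at most $3$. If these are two cubic points or three quadratic points, we prove that $X$ satisfies the Hasse principle over all but finitely many quadratic extensions of $k$. The same holds for Galois extensions of $2$-power degree, and the number of exceptions is bounded by an absolute constant. For any number of singular fibers, we prove the Hasse principle over every Galois extension whose degree is divisible by a suitable power of $2$. Both results are unconditional and give Zariski density of rational points. The proofs combine a sieve that is uniform in the ground field with an average over the hypothetical exceptions.
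\end{abstract}

\maketitle

\section{Introduction}

Let $X\to\PP^1_k$ be a conic bundle over a number field. Colliot-Th\'el\`ene and Sansuc conjectured that the Brauer-Manin obstruction accounts for every failure of the Hasse principle on $X$. This is known for at most five geometric singular fibers \cite{CTC79,CTSSD87,CTSD94}, and in general it follows from Schinzel's hypothesis \cite{CTSD94}. With six singular fibers it is open. Swinnerton-Dyer \cite{SD99} settled the surfaces $y^2-az^2=f(t)g(t)$ with $\deg f=2$ and $\deg g=4$, but the conjecture is not known for
\begin{equation}\label{eq: examples}
y^2-az^2=f(t)g(t)\qquad\text{or}\qquad q_1(t)x^2+q_2(t)y^2+q_3(t)z^2=0,
\end{equation}
where $f,g$ are coprime irreducible cubics and the $q_i$ are pairwise coprime irreducible quadratics. Over $\Q$, the conjecture holds when all singular fibers lie over rational points \cite{BMS14}, and the Hasse principle holds for $100\%$ of conic bundles \cite{FS26}.

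Roven and Wang \cite{RW25} studied what happens to a fixed $X$ when the ground field is enlarged. They showed that there is no Brauer-Manin obstruction over any quadratic extension of $k$ outside an explicit finite set. Biswas, C-Ramachandran, and Samanta \cite{BCS26} proved related vanishing results over Galois extensions of sufficiently divisible degree. For six or more singular fibers, both papers appeal to Schinzel's hypothesis to obtain rational points. We obtain them unconditionally for a class of conic bundles with six singular fibers that contains both families in \eqref{eq: examples}.

\begin{Theorem}\label{thm: six fibers}
There is an absolute constant $C$ with the following property. Let $k$ be a number field and let $X\to\PP^1_k$ be a conic bundle whose singular fibers lie over two closed points of degree $3$ or over three closed points of degree $2$. Then, for all but at most $C$ Galois extensions $L/k$ of $2$-power degree,
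$$X(\A_L)\neq\emptyset\ \Longrightarrow\ X(L)\text{ is Zariski dense in }X.$$
In particular, $X$ satisfies the Hasse principle over all but at most $C$ quadratic extensions of $k$.
\end{Theorem}

If we require more divisibility of the degree, then there are no exceptions and the number of singular fibers can be arbitrary.

\begin{Theorem}\label{thm: many fibers}
For each $d\geq1$ there is a power of two $N$ with the following property. Let $k$ be a number field and let $X\to\PP^1_k$ be a conic bundle with $d$ geometric singular fibers, all lying over closed points of degree at most $3$. Then, for every Galois extension $L/k$ of degree divisible by $N$,
$$X(\A_L)\neq\emptyset\ \Longrightarrow\ X(L)\text{ is Zariski dense in }X.$$
For abelian extensions one can take for $N$ any power of two with $N\geq10^4d^2$.
\end{Theorem}

Neither theorem assumes $X(\A_k)\neq\emptyset$. We do not prove the conjecture of Colliot-Th\'el\`ene and Sansuc over $k$ itself, and we do not treat closed points of degree at least $4$. The proof of Theorem~\ref{thm: six fibers} bounds the number of exceptional fields but does not identify them; see Section~\ref{sec: exceptions}.

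Both proofs look for $t\in\PP^1(k)$ such that no place at which the conic $X_t$ is insoluble splits completely in $L$. Outside a fixed finite set, these places divide a value of a binary form, and a sieve sees only the divisors of this value up to a certain size. Artin reciprocity allows us to replace a large divisor by its cofactor. When $\Gal(L/k)$ is a $2$-group with large abelianization, few primes split completely, and a union bound finishes the proof.

For a quadratic extension half of all primes split, and the union bound fails. We then suppose that there are many exceptional fields and average over them. This shows that a positive proportion of the sifted values have a nontrivial divisor, small enough for the sieve to see, on which the corresponding quadratic characters are noticeably biased. Such divisors are rare. An upper bound with an arbitrary constant is therefore enough to reach a contradiction, provided that the constant does not depend on the fields.

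The analytic tools have a long history. The lattice point count follows Daniel \cite{Dan99}, and the sieve is the Brun-Hooley sieve \cite{FH00}. The divisor sum in Lemma~\ref{lem: one fiber} is of the type used by Sofos \cite{Sof16} and by Frei, Loughran, and Sofos \cite{FLS18}. The closest precedent for Theorem~\ref{thm: many fibers} is the work of Shute \cite{Shu22}, which builds on that of Irving \cite{Irv17}. Shute sieves certain sets of primes of small density out of products of binary forms of degree at most $3$ over $\Q$, with applications to norm equations and fibrations. Theorem~\ref{thm: large abelianization} is a result of this kind over number fields. Its uniformity in the ground field is what lets us reach arbitrary Galois extensions. Since uniformity matters throughout, we prove the sieve estimates in full.

\section{Preliminaries}

\subsection{Notation}

Let $k$ be a number field of degree $n$ with ring of integers $\cO$. A conic bundle is a smooth projective surface $X/k$ with a morphism to $\PP^1_k$ whose fibers are plane conics and whose generic fiber is smooth. A \emph{$2$-extension} is a finite Galois extension of $2$-power degree.

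We assume that the singular fibers lie over closed points $P_1,\dots,P_r$ of degrees $d_i\leq3$, with $r\geq1$. Choose the coordinate $t$ so that $X_\infty$ is smooth and the value $\theta_i$ of $t$ in the residue field $K_i$ of $P_i$ is an algebraic integer. Let $\alpha_i\in K_i^\times$ represent the residue at $P_i$ of the class of the generic fiber. We allow $\alpha_i$ to be a square. Put
$$K=\prod_iK_i,\qquad\theta=(\theta_i),\qquad\alpha=(\alpha_i),\qquad F(x,y)=\Nm_{K/k}(x-\theta y).$$
An ideal of $K$ is a tuple $\fd=(\fd_i)$ of nonzero integral ideals of the $K_i$, and $\Nm\fd$ is its absolute norm. A prime of $K$ is a prime of one of the $K_i$. Its degree is its residue degree over $k$.

Faddeev's exact sequence shows that $\Nm_{K/k}(\alpha)$ is a square and that the generic fiber has class $[X_\infty]+\Cor_{K/k}(\alpha,t-\theta)$; see \cite[Section 11.3]{CTS21}. Hence, over $k$ or any of its completions,
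\begin{equation}\label{eq: class}
[X_{(x:y)}]=[X_\infty]+\Cor_{K/k}(\alpha,x-\theta y)\qquad\text{whenever }F(x,y)\neq0.
\end{equation}

For a prime $\fp$ of $k$, let $\nu(\fp)$ be the number of degree one primes of $K$ above $\fp$, and put
$$g(\fp)=\frac{\nu(\fp)}{\Nm\fp}-\frac{\nu(\fp)-1}{\Nm\fp^2}.$$
The prime ideal theorem gives
\begin{equation}\label{eq: mertens}
\sum_{\Nm\fp<w}g(\fp)=r\log\log w+\text{constant}+o(1).
\end{equation}
We write $\Sigma$ for a finite set of places of $k$. It always contains the archimedean places, the primes dividing $2\operatorname{disc}F(t,1)$, the primes above which $\alpha$ is not a unit, and the places at which $X_\infty$ has no point. We also require it to contain so many small primes that
\begin{equation}\label{eq: dimension}
g(\fp)\leq\frac12\quad\text{for }\fp\notin\Sigma,\qquad\sum_{\substack{\fp\notin\Sigma\\ w\leq\Nm\fp<w^2}}g(\fp)\leq r\quad\text{for }w>1.
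\end{equation}
This is possible by \eqref{eq: mertens}, as $\log2<1$. All of these conditions persist when $\Sigma$ is enlarged.

Suppose that $\fp\notin\Sigma$ divides $F(x,y)$ but does not divide both $x,y\in\cO$. Then exactly one prime of $K$ above $\fp$ divides $x-\theta y$. It has degree one and corresponds to the root $x/y$ of $F(t,1)$ modulo $\fp$.

\subsection{Local conditions}

A \emph{local datum} consists of a set $\Sigma$ and, for each $v\in\Sigma$, a pair $(x_v,y_v)\in k_v^2$ with $F(x_v,y_v)\neq0$, which is integral if $v$ is finite. Choose an ideal $\fm$ supported on $\Sigma$ and a bounded open box $\cR\subset(k\otimes_\Q\R)^2$ around $(x_v,y_v)_{v\mid\infty}$. For $T>1$ put $B=T^{2n}$ and
$$\Omega=\{(x,y)\in\cO^2\cap T\cR:\ (x,y)\equiv(x_v,y_v)\bmod\fm\cO_v\text{ for all finite }v\in\Sigma\}.$$
Then $\#\Omega\sim cB$ for some $c>0$. For $(x,y)\in\Omega$, let $\fa=(\fa_i)$ be the prime-to-$\Sigma$ part of the ideal generated by $x-\theta y$. We take $\fm$ so divisible and $\cR$ so small that the following hold for all $T$ and all $(x,y)\in\Omega$.
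\begin{enumerate}[label=(\alph*)]
\item We have $F(x,y)\neq0$ and $\Nm\fa_i\asymp B^{d_i/2}$.
\item For $v\in\Sigma$, the conics $X_{(x:y)}$ and $X_{(x_v:y_v)}$ are isomorphic over $k_v$.
\item In each of finitely many given abelian extensions of $K_i$ unramified outside $\Sigma$, the Artin symbol of $\fa_i$ does not depend on $T$ or $(x,y)$.
\end{enumerate}
To arrange (b) and (c), make $(x-\theta y)/(x_v-\theta y_v)$ an $e$-th power in $K\otimes_kk_v$ for all $v\in\Sigma$, where $e$ is even and divisible by the degrees of the given extensions. Then apply \eqref{eq: class} and Artin reciprocity.

All limits below are taken as $T\to\infty$ with everything else fixed. Implied constants may depend on all of the fixed data, and $\ve>0$ is arbitrarily small.

Let $L/k$ be a $2$-extension. We call a local datum \emph{adapted} to $L$ if $X_{(x_v:y_v)}(k_v)\neq\emptyset$ for every $v\in\Sigma$ that splits completely in $L$.

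\begin{Lemma}\label{lem: adapted}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item For every $\Sigma$ there is a local datum that is adapted to all $2$-extensions $L/k$ with $X(\A_L)\neq\emptyset$.
\item Suppose that the local datum is adapted to $L$ and that $(x,y)\in\Omega$ satisfies $X_{(x:y)}(L)=\emptyset$. Then there is a prime $\fP$ dividing $\fa$ to an odd power such that $\alpha$ is not a square modulo $\fP$ and the prime of $k$ below $\fP$ splits completely in $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $X(k_v)\neq\emptyset$, then the implicit function theorem gives a smooth fiber with a $k_v$-point, and we choose such a fiber. At the other places of $\Sigma$ we choose any smooth fiber. If $X(\A_L)\neq\emptyset$, then none of these other places splits completely in $L$. This proves (i).

For (ii), the Hasse-Minkowski theorem gives a place $w$ of $L$, above a place $v$ of $k$, with $X_{(x:y)}(L_w)=\emptyset$. An extension of local fields of even degree splits every conic, and $[L_w:k_v]$ is a power of $2$. So $v$ splits completely in $L$, and therefore $v\notin\Sigma$. By \eqref{eq: class}, the algebra $(\alpha,x-\theta y)$ is ramified at some $\fP\mid v$. This prime has the required properties.
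\end{proof}

We will adjust the Artin symbols in (c) as follows.

\begin{Lemma}\label{lem: auxiliary}
Let $\fP$ be a degree one prime of $K$ above a prime $\fq\notin\Sigma$. The local datum can be extended to $\Sigma\cup\{\fq\}$ so that the new set $\Omega$ is contained in the old one and $\fa$ is replaced by $\fa/\fP$. The property of being adapted to $L$ is preserved if $\fq$ does not split completely in $L$, or if $\alpha$ is a square modulo $\fP$.
\end{Lemma}

\begin{proof}
Take $y_\fq=1$ and choose $x_\fq$ so that $x_\fq-\theta$ has valuation $1$ at $\fP$. This element is a unit at the other primes above $\fq$. If $\alpha$ is a square modulo $\fP$, then the fiber has a $k_\fq$-point by \eqref{eq: class}.
\end{proof}

\subsection{Divisors of sifted values}

Fix a local datum. For an ideal $\fc$ of $K$ prime to $\Sigma$, put
$$\Lambda(\fc)=\{(x,y)\in\cO^2:\ x-\theta y\in\fc\}.$$
For $0<\delta\leq1/5$, let $\cL(\delta)$ be the set of lattices $\Lambda(\fc)$ of index at most $B^{1-\delta}$, where $\fc$ satisfies $\Nm\fc_i\leq B^{1/2-\delta}$ whenever $d_i=1$.

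\begin{Lemma}\label{lem: lattices}
There is $\gamma>0$ such that
$$\sum_{\Lambda\in\cL(\delta)}\left|\#(\Omega\cap\Lambda)-\frac{cB}{[\cO^2:\Lambda]}\right|\ll B^{1-\gamma}.$$
\end{Lemma}

\begin{proof}
The set $\Omega\cap\Lambda$ is the intersection of $T\cR$ with a coset of $\fm\Lambda$. Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda$, and let $\lambda'$ be the least length of a vector of $\Lambda$ that is not a $k$-multiple of it. Multiplying these two vectors by an integral basis of $\cO$, we see that the first $n$ successive minima of $\fm\Lambda$ are $\asymp\lambda$ and the last $n$ are $\asymp\lambda'$. By Minkowski's second theorem, $(\lambda\lambda')^n\asymp[\cO^2:\Lambda]$. In particular $1\ll\lambda^n\ll B^{(1-\delta)/2}$.

Suppose first that $\lambda'\leq T^{1-\delta/2}$. Then $\fm\Lambda$ has a fundamental domain of diameter $O(T^{1-\delta/2})$, so the summand is $O(T^{-\delta/2}\#(\Omega\cap\Lambda))$. By the divisor bound, each point of $\Omega$ lies in $O(B^\ve)$ lattices $\Lambda(\fc)$. These lattices therefore contribute $O(T^{-\delta/2}B^{1+\ve})$.

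For the remaining lattices, both terms of the summand are
$$\ll(T/\lambda)^n(1+T/\lambda')^n\ll\lambda^{-n}B^{1/2+\delta/4}.$$
We count those with $U\leq\lambda<2U$ by their shortest vectors $(x,y)$. There are $O(U^{2n})$ such vectors with $F(x,y)\neq0$, and each lies in $O(B^\ve)$ of our lattices. If $F(x,y)=0$, then $x=\theta_iy$ for exactly one $i$, and $d_i=1$. There are $O(U^n)$ such vectors, and each lies in $O(B^{1/2-\delta+\ve})$ members of $\cL(\delta)$. So this range of $\lambda$ contributes
$$\ll(U^n+B^{1/2-\delta})B^{1/2+\delta/4+\ve}\ll B^{1-\delta/4+\ve}.$$
Summing over $O(\log B)$ values of $U$ gives the result.
\end{proof}

Fix $0<\eta\leq1/(600r)$ and put $z=B^\eta$. Let $\Omega^*=\Omega^*_\eta$ be the set of $(x,y)\in\Omega$ such that $x$ and $y$ have no common prime factor outside $\Sigma$, and no prime $\fp\notin\Sigma$ with $\Nm\fp<z$ divides $F(x,y)$. We write $\Pr$ for the uniform probability on $\Omega^*$.

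Let $\cD$ be the set of ideals of $K$ whose prime factors have degree one, have norm at least $z$, and lie above pairwise distinct primes outside $\Sigma$. Multiplicities are allowed. For $(x,y)\in\Omega^*$, every divisor of $\fa$ belongs to $\cD$. For $\fd\in\cD$, the lattice $\Lambda(\fd)$ has index $\Nm\fd$. Put
$$\cD(\delta)=\{\fd\in\cD:\ \Nm\fd\leq B^{1-\delta},\text{ and }\Nm\fd_i\leq B^{1/2-\delta}\text{ whenever }d_i=1\}.$$
The point of the next result is that its constants depend neither on the fields nor on the local datum.

\begin{Proposition}\label{prop: sieve}
We have $\#\Omega^*\gg B/(\log B)^r$. For $0<\delta\leq1/5$ there are numbers $R_\fd\geq0$ with $\sum_{\fd\in\cD(\delta)}R_\fd=o(1)$ such that the following hold for all $\fd\in\cD(\delta)$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\eta\leq\delta/(120r)$, which is always the case for $\delta=1/5$, then
$$\left|\Pr(\fd\mid\fa)-\frac1{\Nm\fd}\right|\leq\frac{15\cdot3^{-\delta/(24\eta)}}{\Nm\fd}+R_\fd.$$
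In particular $\Pr(\fd\mid\fa)\leq2/\Nm\fd+R_\fd$.
\item In every case $\Pr(\fd\mid\fa)\leq C_1/\Nm\fd+R_\fd$, where $C_1$ depends only on $r$, $\eta$, and $\delta$.
\end{enumerate}
Here $\Pr(\fd\mid\fa)$ denotes the probability that $\fd$ divides $\fa$.
\end{Proposition}

\begin{proof}
Assume first that $\eta\leq\delta/(120r)$, and put $b=\lfloor\delta/(24\eta)\rfloor\geq5r$. For $j\geq1$ let
$$\cP_j=\{\fp\notin\Sigma:\ z^{2^{-j}}\leq\Nm\fp<z^{2^{1-j}}\},\qquad m_j=2(b+j).$$
Only $O(\log\log B)$ of these sets are nonempty. Let $\omega_j$ be the number of primes of $\cP_j$ that divide $F(x,y)$, let $I_j$ be the indicator function of $\omega_j=0$, and put
$$U_j=\sum_{m\leq m_j}(-1)^m\binom{\omega_j}{m},\qquad E_j=\binom{\omega_j}{m_j+1}.$$
The Bonferroni inequalities give $I_j\leq U_j\leq I_j+E_j$, and hence
\begin{equation}\label{eq: brun hooley}
\prod_jU_j-\sum_jE_j\prod_{l\neq j}U_l\ \leq\ \prod_jI_j\ \leq\ \prod_jU_j.
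\end{equation}

We first compute expectations in the model where the events $\fp\mid F(x,y)$ are independent with probabilities $g(\fp)$. By \eqref{eq: dimension}, the expectation $V_j$ of $I_j$ is at least $e^{-2r}$, and the expectation $W_j$ of $E_j$ is at most $r^{m_j+1}/(m_j+1)!$. Thus
$$\sum_j\frac{W_j}{V_j}\leq e^{2r}\sum_{m>2b}\frac{r^m}{m!}\leq e^{5r}9^{-b}\leq3^{-b}.$$
The expectation of $U_j$ lies between $V_j$ and $V_j+W_j$. So both outer terms of \eqref{eq: brun hooley} have expectation within $2\cdot3^{-b}V$ of $V=\prod_jV_j$. By \eqref{eq: mertens}, $V\asymp(\log B)^{-r}$.

The outer terms of \eqref{eq: brun hooley} are linear combinations of the indicator functions of the conditions $\fe\mid F(x,y)$, where $\fe$ is squarefree and $\Nm\fe\leq z^{6b}\leq B^{\delta/4}$. Indeed, $\sum_j(m_j+1)2^{1-j}=4b+10\leq6b$. For $\fp\notin\Sigma$ we have
$$1_{\fp\mid F(x,y)}=\sum_{\fP\mid\fp,\ \deg\fP=1}1_{\Lambda(\fP)}-(\nu(\fp)-1)1_{\fp\cO^2}.$$
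Here $\fp\cO^2=\Lambda(\fp\cO_K)$ unless $K=k$, in which case the last term vanishes. After multiplication by $1_{\Lambda(\fd)}$ with $\fd\in\cD(\delta)$, each outer term therefore becomes a combination of indicator functions of lattices in $\cL(\delta/2)$, with coefficients $O(B^\ve)$. Different $\fd$ give different lattices.

Now sum over $\Omega$. If each count $\#(\Omega\cap\Lambda)$ is replaced by $cB/[\cO^2:\Lambda]$, then the result is $cB/\Nm\fd$ times the expectation computed above. By Lemma~\ref{lem: lattices}, the errors add up, over all $\fd$, to $O(B^{1-\gamma+\ve})$.

It remains to remove the sifted pairs with a common prime factor $\fp\notin\Sigma$. Such a prime has norm at least $z$, and $T\cR$ contains $O(B/\Nm\fp^2)$ nonzero points of $\fp\cO^2$. So there are $O(B/z)$ such pairs, each counted for $O(B^\ve)$ ideals $\fd$. We obtain
$$\left|\#(\Omega^*\cap\Lambda(\fd))-\frac{cBV}{\Nm\fd}\right|\leq2\cdot3^{-b}\,\frac{cBV}{\Nm\fd}+R'_\fd,\qquad\sum_{\fd\in\cD(\delta)}R'_\fd=o(BV).$$
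Taking $\fd=(1)$ and $\delta=1/5$ gives the lower bound for $\#\Omega^*$. Dividing by the estimate for $\fd=(1)$ gives a relative error of at most $5\cdot3^{-b}\leq15\cdot3^{-\delta/(24\eta)}$ for large $T$. This proves (i).

For (ii), put $\eta'=\min(\eta,\delta/(120r))$. Then $\Omega^*_\eta\subseteq\Omega^*_{\eta'}$. By the last display and \eqref{eq: mertens}, we have $\#\Omega^*_{\eta'}\leq2(\eta/\eta')^r\#\Omega^*_\eta$ for large $T$. Applying (i) with $\eta'$ gives (ii) with $C_1=4(\eta/\eta')^r$.
\end{proof}

A fixed point of $\PP^1(k)$ is represented by $O(B^{1/2})$ pairs in $\Omega$. If $X(L)$ is not Zariski dense, then only finitely many smooth fibers over $\PP^1(k)$ have an $L$-point. Hence
\begin{equation}\label{eq: not dense}
X(L)\text{ is not Zariski dense}\quad\Longrightarrow\quad\Pr\big(X_{(x:y)}(L)\neq\emptyset\big)=o(1).
\end{equation}

For $I\subseteq\{1,\dots,r\}$, let $\cD_I$ be the set of $\fd\in\cD$ with $\fd\neq(1)$ and $\fd_i=(1)$ for $i\notin I$.

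\begin{Lemma}\label{lem: chebotarev}
Let $G$ be a finite abelian group. For each $i\in I$ let $\psi_i$ be the Artin map of an extension of $K_i$ with group $G$, unramified outside $\Sigma$, and put $\psi(\fd)=\prod_{i\in I}\psi_i(\fd_i)$. Let $h\colon G\to\R$ have mean value $\bar h$, and let $J\subseteq[0,1]$ be an interval. Then
$$\sum_{\substack{\fd\in\cD_I\\ \log_B\Nm\fd\in J}}\frac{h(\psi(\fd))}{\Nm\fd}\longrightarrow\bar h\,m(J),$$
where $0\leq m(J)\leq\eta^{-\#I}$. If $\#I=1$, then also $m(J)\leq\eta^{-2}\operatorname{length}(J)$.
\end{Lemma}

\begin{proof}
Give each degree one prime $\fP$ of $K_i$ with $z\leq\Nm\fP\leq B$ the mass $1/\Nm\fP$, placed at the point $(\log_B\Nm\fP,\psi_i(\fP))$. By Chebotarev's theorem, these measures on $[\eta,1]\times G$ converge weakly to the product of $ds/s$ with the uniform probability on $G$. Each $\fd$ in the sum has at most $1/\eta$ prime factors. Tuples of primes in which two entries lie above the same prime of $k$ have total mass $O(1/z)$. So the limit has the stated form, with
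$$m(J)=\sum_{l\geq1}\frac{(\#I)^l}{l!}\int_{\substack{s_1,\dots,s_l\in[\eta,1]\\ s_1+\dots+s_l\in J}}\frac{ds_1\cdots ds_l}{s_1\cdots s_l}.$$
The integral is at most $\log^l(1/\eta)$. Integrating first in $s_l$ shows that it is also at most $\eta^{-1}\operatorname{length}(J)\log^{l-1}(1/\eta)$. Both bounds follow.
\end{proof}

\section{Proofs of main theorems}

\begin{Theorem}\label{thm: large abelianization}
Let $X\to\PP^1_k$ be a conic bundle whose singular fibers lie over $r\geq1$ closed points of degree at most $3$. Let $L/k$ be a $2$-extension whose maximal abelian subextension $L_0$ satisfies $[L_0:k]\geq10^4r^2$. If $X(\A_L)\neq\emptyset$, then $X(L)$ is Zariski dense.
\end{Theorem}

\begin{proof}
Let $\psi_i$ be the Artin map of $L_0K_i/K_i$, with group $G_i$. The degree $[L_0\cap K_i:k]$ is a power of $2$ and is at most $3$, so $\#G_i\geq5000r^2$.

Choose a local datum adapted to $L$ such that $\Sigma$ contains the primes ramified in $L$. The symbol $\sigma_i=\psi_i(\fa_i)$ is constant on $\Omega$. If $\sigma_i=1$, apply Lemma~\ref{lem: auxiliary} to a degree one prime $\fP$ of $K_i$ with $\psi_i(\fP)\neq1$. The datum remains adapted to $L$, and the other symbols do not change. We may thus assume that $\sigma_i\neq1$ for every $i$.

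Take $\eta=1/(600r)$, and let $(x,y)\in\Omega^*$ satisfy $X_{(x:y)}(L)=\emptyset$. By Lemma~\ref{lem: adapted}, some $\fa_i$ has a prime factor $\fP$ with $\psi_i(\fP)=1$. Then $\psi_i(\fa_i/\fP)=\sigma_i$, so $\fa_i/\fP\neq(1)$. One of $\fP$ and $\fa_i/\fP$ has norm at most $\sqrt{\Nm\fa_i}\ll B^{d_i/4}$. For large $T$, the ideal $\fa$ therefore has a divisor $\fd\in\cD_{\{i\}}\cap\cD(1/5)$ with $\psi_i(\fd)\in\{1,\sigma_i\}$. Proposition~\ref{prop: sieve}(i) and Lemma~\ref{lem: chebotarev} now give
$$\Pr\big(X_{(x:y)}(L)=\emptyset\big)\leq\sum_{i=1}^r2\cdot\frac2{\#G_i}\cdot\frac1\eta+o(1)\leq\frac{12}{25}+o(1).$$
The result follows from \eqref{eq: not dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: many fibers}]
Suppose that $\Gal(L/k)$ contains a $2$-group $H$ with $\#H^{\mathrm{ab}}\geq10^4d^2$. Over the fixed field $L^H$, the singular fibers of $X$ lie over at most $d$ closed points, each of degree at most $3$. So Theorem~\ref{thm: large abelianization} applies to $L/L^H$. If $L/k$ is abelian, we take for $H$ the Sylow $2$-subgroup.

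In general, a group of order $2^m$ has derived length at most $\lceil\log_2(m+1)\rceil$. Some term $H$ of its derived series therefore satisfies $\#H^{\mathrm{ab}}\geq2^{m/\lceil\log_2(m+1)\rceil}$. Choose $m$ so that this is at least $10^4d^2$, and put $N=2^m$. If $N$ divides $[L:k]$, then $\Gal(L/k)$ has a subgroup of order $N$ by Sylow's theorem, and we are done.
\end{proof}

We turn to six singular fibers. The first step is to dispose of one closed point in a way that does not depend on the extension. Let $\chi$ be the character of $K_1(\sqrt{\alpha_1})/K_1$, viewed as a function on ideals. Call $(x,y)\in\Omega^*$ \emph{good} if every prime $\fP$ of $K_1$ with $\chi(\fP)=-1$ divides $\fa_1$ to an even power.

\begin{Lemma}\label{lem: one fiber}
There is an absolute constant $0<\eta\leq1/1800$ with the following property. If $r\leq3$ and $\chi(\fa_1)=1$ on $\Omega$, then $\Pr(\text{good})\geq2^{-2/\eta}$ for large $T$.
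\end{Lemma}

\begin{proof}
We may assume that $\chi$ is nontrivial. Put $\rho=\sum_{\fd\mid\fa_1}\chi(\fd)$. By multiplicativity, $\rho$ vanishes unless $(x,y)$ is good. Since $\Nm\fa_1\ll B^{3/2}$, the ideal $\fa_1$ has at most $2/\eta$ prime factors, so $\rho\leq2^{2/\eta}$. It suffices to show that the mean of $\rho$ is at least $1$.

The hypothesis gives $\chi(\fd)=\chi(\fa_1/\fd)$. Hence
$$\rho=2\sum_{\fd\mid\fa_1,\ \Nm\fd\leq B^{d_1/4}}\chi(\fd)+O\big(\#\{\fd\mid\fa_1:\ \Nm\fd\asymp B^{d_1/4}\}\big).$$
We apply Proposition~\ref{prop: sieve}(i) with $\delta=1/5$. The mean of the error term is $o(1)$, by Lemma~\ref{lem: chebotarev} for arbitrarily short intervals around $d_1/4$. In the main term, $\fd=(1)$ contributes $2$. Over the other $\fd$, Lemma~\ref{lem: chebotarev} gives $\sum\chi(\fd)/\Nm\fd=o(1)$ and $\sum1/\Nm\fd\leq\eta^{-1}+o(1)$. So the mean of $\rho$ is at least
$$2-30\cdot3^{-1/(120\eta)}\eta^{-1}-o(1),$$
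which exceeds $1$ if $\eta$ is small enough and $T$ is large.
\end{proof}

Call a quadratic extension of $k$ \emph{exceptional} for $X$ if it is contained in a $2$-extension $L/k$ such that $X(\A_L)\neq\emptyset$ and $X(L)$ is not Zariski dense.

\begin{Theorem}\label{thm: few exceptions}
There is an absolute constant $C_0$ such that every conic bundle as in Theorem~\ref{thm: six fibers} has at most $C_0$ exceptional quadratic extensions.
\end{Theorem}

\begin{proof}
We have $r\in\{2,3\}$. Put $I=\{2,\dots,r\}$. Let $\eta$ be as in Lemma~\ref{lem: one fiber}, and put
$$\delta=\frac{\eta^2\,2^{-2/\eta}}{24},\qquad\tau=2^{-3/\eta}.$$
Let $C_1$ be a constant that is valid in Proposition~\ref{prop: sieve}(ii) for these $\eta,\delta$ and for both values of $r$. Fix a multiple $M$ of $4$ such that
\begin{equation}\label{eq: choice of M}
\frac{16\,C_1}{\eta^2\tau^2M}<2^{-2/\eta-1}.
\end{equation}
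All of these constants are absolute. We show that $C_0=2^{M+16}$ has the required property.

Suppose that there are more than $C_0$ exceptional fields. Let $E/k$ be the compositum of the Galois closures of the fields $K_i(\sqrt{\alpha_i})$. Its degree is at most $2^6\cdot6!<2^{16}$, so the kernel of $k^\times/k^{\times2}\to E^\times/E^{\times2}$ has order less than $2^{16}$. We can therefore choose exceptional fields $k(\sqrt{D_1}),\dots,k(\sqrt{D_M})$ such that the $D_j$ are independent in $E^\times/E^{\times2}$. Let $L_j\supseteq k(\sqrt{D_j})$ be a $2$-extension as in the definition. Let $\chi_j$ be the character of $k(\sqrt{D_j})/k$, extended to ideals of $K$ by means of the norm. By Chebotarev's theorem, each $K_i$ has infinitely many degree one primes with any prescribed values of $\chi_1,\dots,\chi_M$. At the same time we may require $\alpha_i$ to be a square modulo these primes or, if $\alpha_i\notin K_i^{\times2}$, a nonsquare.

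\emph{Step 1: the local datum.} Partition $\{1,\dots,M\}$ into sets $J_s$ indexed by $s=(s_i)\in\{\pm1\}^I$, each of size at least $M/4$. We claim that there is a local datum, adapted to every $L_j$, such that on $\Omega$ we have
\begin{equation}\label{eq: signs}
\chi(\fa_1)=1,\qquad\chi_j(\fa_i)=s_i\quad\text{for all }s,\text{ all }j\in J_s,\text{ and all }i\in I.
\end{equation}
Start from the datum of Lemma~\ref{lem: adapted}(i), with $\Sigma$ containing the primes ramified in the $L_j$. If $\chi(\fa_1)=-1$, apply Lemma~\ref{lem: auxiliary} to a prime of $K_1$ at which $\chi$ and all the $\chi_j$ take the value $-1$. The prime of $k$ below it splits completely in no $L_j$. Then, for each $i\in I$, apply Lemma~\ref{lem: auxiliary} to a prime of $K_i$ at which $\alpha_i$ is a square and the $\chi_j$ take the values needed to correct the signs $\chi_j(\fa_i)$. The datum stays adapted to every $L_j$, which proves the claim.

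\emph{Step 2: a set of positive probability.} Let $\cG$ be the set of good pairs $(x,y)\in\Omega^*$ with $X_{(x:y)}(L_j)=\emptyset$ for all $j$. If $r=3$, we also require that $\fa_2$ have no divisor with norm in $[B^{1/2-2\delta},B^{1/2+\delta}]$. Such a divisor lies in $\cD(1/5)$. So, by Proposition~\ref{prop: sieve}(i) and Lemma~\ref{lem: chebotarev}, the last requirement fails with probability at most $6\delta\eta^{-2}+o(1)=2^{-2/\eta-2}+o(1)$. Together with Lemma~\ref{lem: one fiber} and \eqref{eq: not dense}, this gives
\begin{equation}\label{eq: lower}
\Pr(\cG)\geq2^{-2/\eta-1}\qquad\text{for large }T.
\end{equation}

\emph{Step 3: every pair in $\cG$ has a biased divisor.} Call a vector $(u_j)\in\{\pm1\}^M$ \emph{biased} if $|\sum_{j\in J_s}u_j|\geq\tau\,\#J_s$ for some $s$. Call an ideal $\fd$ biased if $(\chi_j(\fd))_j$ is biased. We claim that, for large $T$ and $(x,y)\in\cG$, the ideal $\fa$ has a biased divisor in $\cD_I\cap\cD(\delta)$.

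For $i\in I$, let $\fb_i$ be the product of the primes that divide $\fa_i$ to an odd power. Put $s_i=\mu(\fb_i)$, where $\mu$ is the M\"obius function, and let $j\in J_s$. Lemma~\ref{lem: adapted}(ii), applied to $L_j$, gives a prime $\fP$ with $\chi_j(\fP)=1$. Since $(x,y)$ is good, $\fP$ is not a prime of $K_1$, so it divides some $\fb_i$. Therefore
\begin{equation}\label{eq: vanishing}
0=\prod_{i\in I}\prod_{\fP\mid\fb_i}(1-\chi_j(\fP))=\prod_{i\in I}\sum_{\fd_i\mid\fb_i}\mu(\fd_i)\chi_j(\fd_i).
\end{equation}
By \eqref{eq: signs} we have $\chi_j(\fb_i)=\chi_j(\fa_i)=\mu(\fb_i)$. So the terms belonging to $\fd_i$ and $\fb_i/\fd_i$ are equal. Form a set $\cE_i$ by choosing from each pair $\{\fd_i,\fb_i/\fd_i\}$ a member of least norm, and put $\cE=\prod_{i\in I}\cE_i$. This set does not depend on $j$ and contains the unit ideal. Thus \eqref{eq: vanishing} becomes
$$\sum_{\fd\in\cE,\ \fd\neq(1)}\mu(\fd)\chi_j(\fd)=-1\qquad\text{for all }j\in J_s.$$
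Since $\prod_{i\in I}\Nm\fa_i\ll B^2$, the $\fb_i$ have at most $3/\eta$ prime factors in all, and so $\#\cE\leq\tau^{-1}$. Averaging over $j\in J_s$, we find that some $\fd\in\cE$ with $\fd\neq(1)$ is biased.

It remains to bound its norm. We have $\Nm\fd_i\leq\sqrt{\Nm\fa_i}\ll B^{d_i/4}$. If $r=2$, this gives $\Nm\fd\ll B^{3/4}$. If $r=3$, the definition of $\cG$ forces $\Nm\fd_2<B^{1/2-2\delta}$, and so $\Nm\fd\ll B^{1-2\delta}$. In both cases $\fd\in\cD(\delta)$ for large $T$, as claimed.

\emph{Step 4: biased divisors are rare.} By Chebyshev's inequality, the proportion of biased vectors in $\{\pm1\}^M$ is at most $\sum_s(\tau^2\,\#J_s)^{-1}\leq16/(\tau^2M)$. On each $K_i$, the map $(\chi_1,\dots,\chi_M)$ is the Artin map of an extension with group $\{\pm1\}^M$. Step 3, Proposition~\ref{prop: sieve}(ii), and Lemma~\ref{lem: chebotarev} now give
$$\Pr(\cG)\leq\sum_{\substack{\fd\in\cD_I\cap\cD(\delta)\\ \fd\text{ biased}}}\frac{C_1}{\Nm\fd}+o(1)\leq\frac{16\,C_1}{\eta^2\tau^2M}+o(1).$$
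In view of \eqref{eq: choice of M}, this contradicts \eqref{eq: lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: six fibers}]
Let $L/k$ be a $2$-extension of degree $2^m$ such that $X(\A_L)\neq\emptyset$ and $X(L)$ is not Zariski dense. Then $2^m<N$, where $N$ is given by Theorem~\ref{thm: many fibers} for $d=6$. Choose a chain $k=k_0\subset k_1\subset\dots\subset k_m=L$ of quadratic extensions.

A point of degree $3$ remains irreducible over every $k_l$. Suppose that one of the points of degree $2$ splits over $k_l$. Then the singular point of a fiber is a $k_l$-point of $X$. By Koll\'ar and Mella \cite{KM17}, a conic bundle over $\PP^1$ in characteristic zero with at most seven geometric singular fibers and a rational point is unirational. So $X(L)$ would be Zariski dense, which is not the case.

Theorem~\ref{thm: few exceptions} therefore applies to $X_{k_l}$ for each $l<m$. Since $L/k_l$ is a $2$-extension, $k_{l+1}$ is one of the at most $C_0$ exceptional quadratic extensions of $k_l$. Hence there are at most $C=\sum_{m\geq0,\ 2^m<N}C_0^m$ possibilities for $L$.
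\end{proof}

\section{Remarks on the exceptional fields}\label{sec: exceptions}

The exceptions allowed by Theorem~\ref{thm: six fibers} include $L=k$, where there may be a Brauer-Manin obstruction. A variant of the argument of Roven and Wang shows that no other exception is expected.

\begin{Proposition}\label{prop: no obstruction}
Let $X\to\PP^1_k$ be a conic bundle whose singular fibers lie over closed points of degree at most $3$, and let $L/k$ be a Galois extension of even degree. If $X(\A_L)\neq\emptyset$, then $X(\A_L)^{\Br}\neq\emptyset$.
\end{Proposition}

\begin{proof}
Replacing $k$ by the fixed field of an involution, we may assume that $L/k$ is quadratic. If some $P_i$ is reducible over $L$, then it splits into two $L$-points, and $X(L)\neq\emptyset$. Otherwise, by \cite[Corollary 11.3.5]{CTS21}, the group $\Br(X_L)$ is generated modulo constants by pullbacks of certain sums $\mathcal B$ of the classes $\Cor_{K_i/k}(\alpha_i,t-\theta_i)\in\Br(k(t))[2]$.

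For each place $v$ of $k$, choose $t_v\in k_v$ such that $X_{t_v}$ is smooth and has a point over $L_w$ for all $w\mid v$. This is possible by the proof of Lemma~\ref{lem: adapted}. At an adelic point of $X_L$ lying in these fibers, the invariants of $\mathcal B$ at the places above $v$ add up to $2\inv_v\mathcal B(t_v)=0$. So this adelic point lies in the Brauer-Manin set.
\end{proof}

Thus Schinzel's hypothesis predicts that one can take $C=1$ in Theorem~\ref{thm: six fibers} and $N=2$ in Theorem~\ref{thm: many fibers}.

\begin{Remark}
Our proofs use the bound $d_i\leq3$ to ensure that the divisors of $\fa_i$ of norm at most $\sqrt{\Nm\fa_i}\asymp B^{d_i/4}$ lie in the range of Lemma~\ref{lem: lattices}. This fails for $d_i=4$. Proposition~\ref{prop: no obstruction} also fails in that case: \cite[Theorem 1.4]{BCS26} gives an everywhere locally soluble conic bundle over $\Q$, with singular fibers over points of degrees $2$ and $4$, that has a Brauer-Manin obstruction over $\Q(\sqrt{17})$.
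\end{Remark}

\end{document}
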